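# A Hidden Conservation Law and Linear Magnetoresistance from "Hot Spots" in Quasi-One-Dimensional Conductors

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Boltzmann equation for a quasi-one-dimensional conductor with electron-electron umklapp scattering is studied with the complete linearized collision integral. On the Fermi surface of a single layer, the collisions conserve exactly two quantities odd under inversion. One is the known pseudo-momentum. The other has logarithmic singularities at the "hot spots". Because of it, the interchain resistivity has no $T^2$ term and is at most of the order of $T^3\ln(t_b/T)$. When umklapp is the fastest process, we obtain the interchain magnetoresistance in closed form. It does not saturate, and it contains a term linear in $|H|$ whose slope is independent of temperature, interaction strength, and disorder. Along the chains the magnetoresistance saturates, and the $\tau$-approximation gives a lower bound for its limiting value.

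Zheleznyak and Yakovenko [1] showed that umklapp scattering produces the "hot spots" which Chaikin [2] had postulated on the Fermi surface (FS) of the $(TMTSF)_2X$ metals. They replaced the collision integral by a position-dependent time $\tau$, calculated the resistance along the chains, and concluded that the "hot spots" give little magnetoresistance. That resistance was later studied variationally [3] and, in zero field, by solving the Boltzmann equation numerically [4]. Rosch and Andrei [5] pointed out that two-particle collisions on an open FS conserve a pseudo-momentum. Linear magnetoresistance is known to arise when antiferromagnetic hot spots or other obstacles interrupt the orbital motion and a background relaxation time controls the rest of the FS [6,7]. In the present paper, we remove the $\tau$-approximation from the model of Ref. [1]. We find that the "hot spots" are the singular points of a conserved quantity, which that approximation cannot detect. For a current across the chains, it reverses the conclusion about the magnetoresistance.

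Let us take the chains along $x$, with the dispersion law of Ref. [1] ($\hbar=1$):

$$\varepsilon_\alpha=\alpha v_F(k_x-\alpha k_F)+2t_b\cos(k_y+\alpha\varphi)+2t_c\cos(k_z+\alpha\varphi_2).\tag{1}$$

Here $\alpha=\pm$ labels the sheets of the FS, $k_y$ and $k_z$ are dimensionless, and $4k_F$ is a reciprocal lattice vector. Unless stated otherwise, we consider the two-dimensional (2D) case $t_c=0$. Throughout the paper we assume

$$\sin4\varphi\neq0.\tag{2}$$

This excludes the special phases $0$, $\pi/4$, and $\pi/2$ of Ref. [1]. It covers the range $7^\circ$–$40^\circ$ quoted for $(TMTSF)_2PF_6$ in Ref. [3]. The letter $C$ denotes constants that depend only on $\varphi$.

The deviation from equilibrium, $-\psi\,\partial n/\partial\varepsilon$, is odd under inversion, so it is enough to know $\psi$ on the sheet $\alpha=+$. We use the variables $p=k_y-\varphi$ and $x=\varepsilon/T$, and write $\theta=p+2\varphi$. The interchain velocity is proportional to $\sin\theta$. An umklapp collision takes two electrons from one sheet to the other. After the outgoing momenta are inverted, the conservation laws read

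$$\sum_{i=1}^4p_i=-4\varphi\pmod{2\pi},\qquad x_1+x_2=x_3+x_4,\qquad F\equiv\sum_{i=1}^4\cos\theta_i=\frac{T(x_1+x_2)}{t_b}.\tag{3}$$

We introduce the scalar product $\langle\psi,\chi\rangle=\int\frac{dp}{2\pi}\int dx\,w(x)\psi\chi$, with $w=1/4\cosh^2(x/2)$. For a constant umklapp amplitude $g_4$, the linearized collision operator is $\lambda L$, where $\lambda\propto g_4^2T^2/v_F^2t_b$ and

$$Q[\psi]\equiv\langle\psi,L\psi\rangle=\frac14\int\frac{d^3p}{(2\pi)^3}\prod_{i=1}^4\frac{dx_i}{2\cosh(x_i/2)}\,\delta(x_1+x_2-x_3-x_4)\,\delta\!\Big(F-\frac{T(x_1+x_2)}{t_b}\Big)\Big(\sum_i\psi_i\Big)^2.\tag{4}$$

For an electric field along $y$ and a magnetic field along $z$, the kinetic equation is

$$(\lambda L+\Gamma+\omega\,\partial_p)\psi=\sin\theta,\qquad \sigma=\langle\sin\theta,\psi\rangle .\tag{5}$$

Here $\Gamma$ is the scattering rate on point impurities, $\omega=edv_FH/c$, and $d$ is the distance between the chains. The symmetry $(p,x)\to(p+\pi,-x)$ makes $\sigma_{xy}$ vanish. The resistivity of a layer is therefore

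$$\rho_{yy}=\frac{\pi v_F}{4e^2t_b^2d}\,R,\qquad R=\frac1{2\sigma}.\tag{6}$$

The rate $R$ is normalized so that $R=\Gamma$ when $\lambda=\omega=0$.

As in Ref. [1], the low-temperature limit means that the last condition in Eq. (3) is replaced by $F=0$. We work in this limit except where finite $T$ is mentioned. Our main result is that, for any fixed $\Gamma>0$ and $\omega$,

$$\boxed{\;\lim_{\lambda\to\infty}R=\frac{\pi^2/8-\cos^22\varphi}{\sin^22\varphi}\,\Gamma+\frac{\pi|\omega|}{4\sin^22\varphi}+\frac{\omega^2}{\Gamma}\;}\tag{7}$$

To derive it, we first find all the zero modes of $L$, then show that a gap separates them from the other modes, and finally include the magnetic field.

Let us begin with the structure of $L$. Expanding the square in Eq. (4), we obtain

$$L=S+N,\qquad S=\nu(x)G(p),\qquad N=K\otimes W,\qquad \nu=\frac{\pi^2+x^2}{2}.\tag{8}$$

The $\tau$-approximation keeps only $S$, and $G(p)=\int\frac{dp'}{2\pi}K(p,p')$ is the geometrical factor of Ref. [1]. Acting on $\sqrt w\,\psi$, the energy operator $W$ has the usual Fermi-liquid kernel $\kappa(x+x')+2\kappa(x-x')$, where $\kappa(x)=x/2\sinh(x/2)$ [8]. The momentum kernel is the integral of $\delta(F)$ over $p_3/2\pi$:

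$$K(p_1,p_2)=\frac1{\pi\sqrt D},\qquad D=2+2\cos(4\varphi-\theta_1-\theta_2)-(\cos\theta_1+\cos\theta_2)^2,\tag{9}$$

with $K=0$ for $D<0$. In an allowed collision, $D=(\sin\theta_3-\sin\theta_4)^2\le4$. Since

$$D(p_1,p_2)+D(p_1,p_2+\pi)=2\sin^2\theta_1+2\sin^2\theta_2,$$

$D$ is positive on at least half of the values of $p_2$. Hence $G\ge1/4\pi$ everywhere.

Two kinematic facts will be needed.

(a) If $\theta_3+\theta_4=\pi$, then $\{p_1,p_2\}=\{0,\pi\}$. Indeed, $\cos\theta_1+\cos\theta_2=0$ and $\cos\frac{\theta_1+\theta_2}2=\pm\sin2\varphi\ne0$. Thus $\theta_1-\theta_2=\pi$ and $2p_1=0$ modulo $2\pi$.

(b) The four velocities $\sin\theta_i$ are never all equal, so the surface $F=0$ is smooth. If they were equal, either two angles would add up to $\pi$, or all four would coincide. In the latter case $\cos\theta_i=0$, and two angles again add up to $\pi$. By (a), the remaining two velocities would be $\pm\sin2\varphi$, which is a contradiction.

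The hidden conservation law follows from a trigonometric identity. For $\sum p_i=-4\varphi+2\pi m$ and any $\gamma$,

$$\prod_{i=1}^4\cos\frac{p_i+\gamma}2-\prod_{i=1}^4\sin\frac{p_i-\gamma}2=\frac{(-1)^m}4\cos\gamma\,\big(F+2\sin2\varphi\sin\gamma\big).\tag{10}$$

To check it, expand each product into eight cosines. The three terms of the type $\cos\frac{p_1+p_2-p_3-p_4}2$ cancel in the difference. With $\Pi=\frac12\sum p_i$, the rest is

$$\tfrac18\Big[-2\sin\Pi\sin2\gamma+2\cos\gamma\sum_i\cos(p_i-\Pi)\Big],$$

which is the right-hand side of Eq. (10).

Consequently, on the surface $F=f\equiv-2\sin2\varphi\sin\gamma$, with $|\gamma|<\pi/2$,

$$\sum_{i=1}^4h_\gamma(p_i)=0,\qquad h_\gamma(p)=\ln\left|\frac{\cos[(p+\gamma)/2]}{\sin[(p-\gamma)/2]}\right|.\tag{11}$$

In particular, every collision on the FS conserves

$$h(p)=\ln\Big|\cot\frac p2\Big|=2\sum_{n=1,3,5,\dots}\frac{\cos np}{n}.\tag{12}$$

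The function $\cos\theta$, which is the pseudo-momentum [5], is conserved as well. The Fourier series gives

$$\langle h,h\rangle=\frac{\pi^2}4,\qquad\langle h,\cos\theta\rangle=\cos2\varphi,\qquad\langle h,\sin\theta\rangle=\sin2\varphi.\tag{13}$$

Thus $h$, unlike the pseudo-momentum, carries an interchain current. Extra invariants of this general kind belong to web geometry [9], and Balk and Ferapontov [10] studied them for one-dimensional four-wave resonances. We claim no priority for that mechanism. Our subject is its effect on electron transport.

The singularities of $h$ are the "hot spots" $k_y=\varphi$ and $\varphi+\pi$. At $p_1=0$, Eq. (10) shows that the curve $F=0$ consists of the three circles $p_j=\pi$, $j=2,3,4$. Under condition (2), they cross transversally at three points. These are the saddle points of Ref. [1], where $F=-2\sin2\varphi\sin p_1$. By (a), the only other critical points on the level $F=0$ have $\theta_2=\theta_3=\theta_4$ and $\cos\theta_2\neq0$. They are nondegenerate extrema and give no divergence. So $G$ is bounded away from the "hot spots", and

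$$G(p)=G(p+\pi)=G_*\ln(1/|p|)+O(1),\qquad p\to\pm0,\qquad G_*>0.\tag{14}$$

Nondegeneracy persists on nearby levels $F=f$. The corresponding factor therefore obeys $G_f(p)\le C\big(1+\big|\ln|\sin p-\sin\gamma|\big|\big)$ for small $f$.

Let us show that $h$ and $\cos\theta$ are the only zero modes with a finite norm $\|\psi\|_S^2=\langle\psi,S\psi\rangle$. A zero mode satisfies $\sum\psi_i=0$ in almost every collision. At fixed momenta, this is Cauchy's functional equation in the energies. The $\psi_i$ are thus linear in $x$, with slopes $\beta_1=\beta_2=-\beta_3=-\beta_4$. The momentum constraints allow $p_2\leftrightarrow p_3$, so the slopes vanish and $\psi=\psi(p)$.

Call a collision regular if its four velocities are distinct and no momentum is at a "hot spot". Every $p_1\ne0,\pi$ takes part in a regular collision. Indeed, $D(p_1,p_2)>0$ on an interval of $p_2$. The conditions $D=0$, $\sin\theta_2=\sin\theta_1$, and $\sin p_2=0$, together with their permutations, exclude only finitely many collisions.

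Near a regular collision, any two of the $p_i$ are coordinates on the surface $F=0$. Multiply $\sum\psi(p_i)=0$ by a smooth bump function of $p_2$, integrate at fixed $p_1$, and use $p_i$ as the integration variable in the $i$-th term, $i=2,3,4$. This shows that $\psi$ is smooth near $p_1$, and likewise near the other momenta.

Now we use the rank argument of Ref. [9]. Differentiating the relation $n$ times expresses $\sum_i\psi^{(n)}(p_i)(dp_i)^n$ through lower derivatives. The four forms $dp_i$ are pairwise independent, so for $n\le3$ this gives $n+1$ independent equations for four unknowns. Two parameters remain free at $n=1$, one at $n=2$, and none at $n=3$. The first and second derivatives then obey a closed linear system with a space of solutions of dimension at most three. Three independent solutions are known: $p$, $\cos\theta$, and $h$. Up to additive constants, $\psi$ is the same linear combination of them near all four momenta.

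By continuation, the coefficients are constant on each of the arcs $(0,\pi)$ and $(-\pi,0)$. The collisions $(p,\,p+\pi,\,-p-2\varphi,\,\pi-p-2\varphi)$ are regular for generic $p$ and connect the arcs, so the coefficients agree. After subtracting $h$ and $\cos\theta$, we are left with $\psi=Bp+A_\pm$ on the two arcs. Two families of collisions eliminate this remainder; by (b), each of them has a neighborhood of positive measure.

* The collisions $(u,u,u-\pi,u-\pi)$ with $0<u<\pi$ exist for two values of $u$, whose sums $\sum p_i$ differ by $2\pi$. Hence $B=0$ and $A_-=-A_+$.
* Take $\tan(p_{1,2,3}/2)=u$ and $\tan(p_4/2)=u^{-3}$, with all momenta in $(0,\pi)$. As $u$ goes from $0$ to $\infty$, the sum $\sum p_i$ goes from $\pi$ to $3\pi$. By condition (2), it passes through $-4\varphi$ modulo $2\pi$. There Eq. (10) gives $F=0$, so $A_+=0$.

Next, let us establish the gap by showing that $M=S^{-1/2}NS^{-1/2}$ is compact. Its energy factor has a square-integrable kernel, because $\kappa^2$ and $1/\nu$ are integrable and $1/\nu$ is bounded.

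For the momentum factor $G^{-1/2}KG^{-1/2}$, a bounded part of $K$ gives a square-integrable kernel. If a part $K_1$, with $0\le K_1\le K$, satisfies $\int\frac{dp'}{2\pi}K_1(p,p')\le\epsilon G(p)$, the Cauchy–Schwarz inequality bounds its contribution to the norm by $\sqrt\epsilon$. The same is true with $p$ and $p'$ exchanged. It is therefore enough to cover the curve $D=0$ by a fixed number of such parts with arbitrarily small $\epsilon$.

Near $(p_1,p_2)=(0,\pi)$, put $p_2=\pi+yp_1$ with $|y|\le1$. Equation (9) gives

$$D/p_1^2\to(1+y)^2-(1-y)^2\sin^22\varphi,\qquad p_1\to0.$$

The limit has only simple zeros, so the integral of $K$ over $|p_2-\pi|\le|p_1|$ stays bounded, while $G(p_1)\to\infty$. The region $|p_1|\le|p_2-\pi|$ and the point $(\pi,0)$ are handled by symmetry.

At all other points of the curve $D=0$, fact (a) gives $\theta_3=\theta_4$ and $\cos\theta_3\ne0$. There

$$\partial D/\partial p_j=4\cos\theta_3\,(\sin\theta_3-\sin\theta_j),\qquad j=1,2,$$

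and by (b) at least one derivative is nonzero. The integral of $K$ over the corresponding variable across the strip $0<D<\delta$ is $O(\sqrt\delta)$. This proves compactness.

The operator $1+M$ is nonnegative, and we know its null space. Hence there is $\Delta>0$ such that

$$Q[\psi]\ge\Delta\min_{X,Y}\|\psi-Xh-Y\cos\theta\|_S^2.\tag{15}$$

Let us now restore finite $T$ and $t_c$, setting $\Gamma=H=0$. Collisions then occur on the levels

$$f=\frac{T(x_1+x_2)-t_cF_z}{t_b},$$

where $F_z$ is the sum of four cosines in the $z$ direction and $|F_z|\le4$. By Eq. (11), on such a level $\sum h(p_i)=\sum(h-h_\gamma)(p_i)$. For small $f$, the bound on $G_f$ gives

$$\int\frac{d^3p}{(2\pi)^3}\,\delta(F-f)\Big(\sum_ih(p_i)\Big)^2\le16\int\frac{dp}{2\pi}\,G_f\,(h-h_\gamma)^2\le C|f|\ln\frac1{|f|}.$$

The last step follows by rescaling the distance from each "hot spot" by $\gamma$. The weight of $x_1+x_2$ in Eq. (4) is $\kappa^2(x_1+x_2)$, which decays exponentially. Since $h$ is square integrable, the levels with $f$ of order one contribute an exponentially small amount.

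The variational principle $\sigma\ge\langle\sin\theta,h\rangle^2/\lambda Q[h]$ now yields

$$R\le C\lambda\,\eta\ln\frac1\eta,\qquad\eta=\frac{T+t_c}{t_b}\ll1.\tag{16}$$

The $\tau$-approximation gives $R\sim\lambda\propto T^2$. In contrast, Eq. (16) shows that in the 2D case $\rho_{yy}=O[T^3\ln(t_b/T)]$. In the three-dimensional case, the $T^2$ coefficient of $R$ is reduced at least by a factor of the order of $(t_c/t_b)\ln(t_b/t_c)$. These are upper bounds; we do not prove that they are attained.

We are now ready to derive Eq. (7). Taking the scalar product of Eq. (5) with $\psi$, we find

$$\sigma=\Gamma\langle\psi,\psi\rangle+\lambda Q[\psi].\tag{17}$$

This identity excludes homogeneous solutions, so Eq. (5) has a unique solution by the compactness of $M$ and the Fredholm alternative. It also shows that $\langle\psi,\psi\rangle$ and $\lambda Q[\psi]$ are bounded as $\lambda\to\infty$. By Eq. (15),

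$$\psi=Xh+Y\cos\theta+r,\qquad\|r\|_S=O(\lambda^{-1/2}),\tag{18}$$

with bounded $X$ and $Y$. The projection of Eq. (5) on $\cos\theta$ gives

$$\Gamma\,(X\cos2\varphi+Y/2)+\omega X\sin2\varphi=o(1).\tag{19}$$

We cannot simply project on $h$, because $\partial_ph=-1/\sin p$ is too singular. Instead, for $\omega\neq0$, we define $h_\lambda=h+\xi$ as the periodic solution of

$$\lambda S\xi=\omega\,\partial_ph_\lambda.\tag{20}$$

In the variable $\zeta=\int_0^pG\,dp'$, this equation reads $h_\lambda-\ell\,\partial_\zeta h_\lambda=h$, with $\ell=\omega/\lambda\nu(x)$. The Fourier components in $\zeta$ are $\xi_q=iq\ell\,h_q/(1-iq\ell)$. They imply $\langle\xi,Sh\rangle=-\|\xi\|_S^2$ and

$$\oint\xi^2d\zeta=\frac1{4|\ell|}\int_{-\infty}^\infty ds\,e^{-|s/\ell|}\,V(s),\qquad V(s)=\oint[h(\zeta+s)-h(\zeta)]^2d\zeta.\tag{21}$$

By Eq. (14), $\zeta\simeq G_*p\ln(1/|p|)$ near $p=0$. It follows that $\zeta\,dh/d\zeta\to-1$ from both sides and that $h(\zeta)-h(-\zeta)\to0$. Hence

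$$h(sy+s)-h(sy)\to-\ln|1+1/y|,\qquad s\to0.$$

The bound $|dh/d\zeta|\le C/|\zeta|$ justifies taking this limit under the integral, and $\int_{-\infty}^\infty\ln^2|1+1/y|\,dy=\pi^2$. There are two "hot spots", and the rest of the FS contributes $O(s^2)$. Thus $V(s)\simeq2\pi^2|s|$ as $s\to0$, and $V(s)\le C|s|$ for all $s$.

Equation (21) gives $\oint\xi^2d\zeta\simeq\pi^2|\ell|$, uniformly in $x$. Therefore

$$\lambda\|\xi\|_S^2=\int dx\,w\,\frac{\lambda\nu}{2\pi}\oint\xi^2d\zeta\;\to\;\frac\pi2|\omega|.\tag{22}$$

The scattering strength has canceled.

Using $Lh=L\cos\theta=0$ and Eqs. (18) and (20), we obtain the exact relation

$$\langle h_\lambda,(\lambda L+\omega\partial_p)\psi\rangle=X\lambda\|\xi\|_S^2-Y\omega\langle h_\lambda,\sin\theta\rangle+\lambda\langle N\xi,r\rangle.\tag{23}$$

The last term tends to zero. Indeed, the vector $\sqrt\lambda\,S^{1/2}\xi$ is bounded by Eq. (22). It converges weakly to zero, because for any smooth $\chi$

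$$\sqrt\lambda\,\langle S\xi,\chi\rangle=-\lambda^{-1/2}\omega\langle h_\lambda,\partial_p\chi\rangle\to0.$$

The compact operator $M$ maps it to a vector whose norm vanishes, while $\sqrt\lambda\,\|r\|_S$ is bounded.

Since $h_\lambda\to h$, the projection of Eq. (5) on $h_\lambda$ becomes

$$\frac\pi2|\omega|X-\omega Y\sin2\varphi+\Gamma\Big(\frac{\pi^2}4X+Y\cos2\varphi\Big)=\sin2\varphi+o(1).\tag{24}$$

For $\omega=0$, the same equation follows by projecting on $h$ itself. Eliminating $Y$ with Eq. (19), we find

$$X\left[\Gamma\Big(\frac{\pi^2}4-2\cos^22\varphi\Big)+\frac\pi2|\omega|+\frac{2\omega^2}\Gamma\sin^22\varphi\right]\to\sin2\varphi.$$

Together with $\sigma=X\sin2\varphi+o(1)$, this proves Eq. (7).

According to Eq. (7), $\rho_{yy}(H)/\rho_{yy}(0)$ is an unbounded function of $\omega/\Gamma$, although an electron crosses only a small part of the Brillouin zone between collisions. In the same limit, the $\tau$-approximation gives a ratio of one. The linear term is

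$$\delta\rho_{yy}=\frac{\pi^2v_F^2\,|H|}{16\,e\,c\,t_b^2\sin^22\varphi},\tag{25}$$

and contains only the band parameters. It arises because the Lorentz force sweeps electrons through the singularities of $h$, where collisions must continually rebuild the distribution. The insensitivity to the scattering strength at the "hot spots" resembles that found in Refs. [6,7]. Here, however, the singularity is created by a conservation law, and the linear term is comparable to the whole resistivity at $|\omega|\sim\Gamma$.

The slope also survives weak additional scattering. Suppose that a fixed, bounded, nonnegative symmetric operator $L'$ with $L'\cos\theta=0$ is added to Eq. (5). The only change is a term $X\langle h,L'h\rangle$ in Eq. (24), which adds a field-independent constant to $R$.

The absence of saturation is more general than Eq. (7). At any $T$ and $\lambda$, the pseudo-momentum $P=\cos\theta-Tx/2t_b$ is conserved, also by normal collisions [5]. The projection of Eq. (5) on $P$ gives $\Gamma\langle P,\psi\rangle=-\omega\sigma$. The component of $\psi$ along $P$ thus contributes $\omega^2\sigma^2/\Gamma\langle P,P\rangle$ to Eq. (17). By the zero-field variational principle, the orthogonal component contributes at least $\sigma^2/\sigma(0)$. Hence

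$$R(H)\ge R(0)+\frac{\omega^2}{\Gamma\,(1+\pi^2T^2/6t_b^2)}.\tag{26}$$

Finally, let us consider the current along the chains in the clean low-temperature limit. The right-hand side of Eq. (5) is replaced by $1$, and $\sigma_x=\langle1,\psi\rangle=\lambda Q[\psi]$. This source is even under $p\to p+\pi$, whereas both zero modes are odd. By Eq. (15) and the variational principle, $\sigma_x(H)\le\sigma_x(0)\le C/\lambda$.

For any function $\chi(x)$ of energy alone, the Lorentz term drops out of the projection: $\langle\chi,1\rangle=\lambda\langle\chi,L\psi\rangle$. The Cauchy–Schwarz inequality gives

$$\sigma_x(H)\ge\sigma_\infty\equiv\max_{\chi(x)}\frac{\langle\chi,1\rangle^2}{\lambda Q[\chi]}>0.$$

As $H\to\infty$, $\psi$ stays bounded and $\partial_p\psi\to0$. Any weak limit of $\psi$ depends only on $x$ and satisfies the projected equation, so $\sigma_x(H)\to\sigma_\infty$.

The maximizing $\chi$ is even in $x$. On even functions $W$ is positive, because $\kappa$ has a positive Fourier transform. Denoting the average over $p$ by a bar, we also have $\overline{uKu}\le\overline{Gu^2}$ for any $u(p)$. Hence $Q[\chi u]\le Q[\chi]\,\overline{Gu^2}/\overline G$. Using $\chi/G$ as a zero-field trial function, we arrive at

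$$\overline{\tau}\;\overline{\tau^{-1}}\le\frac{\rho_{xx}(H=\infty)}{\rho_{xx}(H=0)}\le C,\tag{27}$$

where $\tau\propto1/G$. The left-hand side is the value given by Eq. (14) of Ref. [1]. Thus the saturation found there holds for the complete collision integral, and the $\tau$-approximation cannot overestimate the limiting magnetoresistance.

We conclude that the "hot spots" of the umklapp model control the interchain transport through the conserved quantity (12). It removes the $T^2$ term from $\rho_{yy}$ and produces the linear magnetoresistance (25). Equation (7) is an asymptotic result, with $T/t_b\to0$ taken before $\lambda\to\infty$. As an estimate only, Eq. (16) suggests the range of validity $\lambda\eta\ln(1/\eta)\ll\Gamma,|\omega|\ll\lambda$. The conservation of $h$ relies on the cosine dispersion (1) and is violated by normal collisions, so Eqs. (7) and (16), unlike Eq. (26), require these corrections to be weak. We do not claim that this is so in $(TMTSF)_2X$. Nor do our results explain the "magic angles" or the large magnetoresistance observed along the chains.
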